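# The Ribes–Zalesskii hierarchy is strict

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every n ≥ 3 we construct two-generator solvable groups in which all products of n finitely generated subgroups are profinitely closed, but some product of n+1 cyclic subgroups is not. We also construct product separable groups without the Herwig–Lascar property. For n = 3, hyperbolic torus bundles give finitely presented examples.

## 1. Introduction

Groups carry their profinite topology. Following Coulbois [C], a group has **RZₙ** if every product H₁⋯Hₙ of finitely generated subgroups is closed. It has **RZ**, or is *product separable*, if it has RZₙ for all n.

A *left system* over subgroups H₁,…,H_k of G is a finite set of equations xHᵢ = gHᵢ or xHᵢ = x′gHᵢ, with variables x, x′ and constants g ∈ G. The group has the Herwig–Lascar property **HL** if every unsolvable left system over finitely generated subgroups remains unsolvable after replacing each Hᵢ by DHᵢ, for some normal subgroup D of finite index [HL, EG]. There are implications

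$$\mathrm{HL}\Rightarrow \mathrm{RZ}\Rightarrow\cdots\Rightarrow \mathrm{RZ}_4\Rightarrow \mathrm{RZ}_3\Rightarrow \mathrm{RZ}_2\Rightarrow \mathrm{RZ}_1. \tag{1}$$

We settle the question of which of them can be reversed.

**Previous results.** Free groups have RZ [RZ] and HL [HL]. Limit groups and finitely generated Kleinian groups have RZ [MM], as do certain central extensions of hyperbolic groups [M]. Property RZ characterises finite approximability of isometric actions [R], and HL plays the same role for actions on relational structures with forbidden configurations [EG].

The last two implications in (1) are known to be strict. Minasyan [Mi] gave groups with RZ₁ but not RZ₂, and D'Angeli and Rodaro [DR] recently showed that the Grigorchuk group is another. Lennox and Wilson [LW] showed that the integral Heisenberg group has RZ₂ but not RZ₃. To our knowledge, no two of RZ₃, RZ₄, …, RZ, HL have previously been distinguished.

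**Theorem A.** *Let p be an odd prime. Among the two-generator groups N ⋊ ℤ with N nilpotent of class two and exponent p, there are continuum many isomorphism types of each of the following kinds:*

1. *for any given n ≥ 3, groups with RZₙ in which some product of n+1 cyclic subgroups is not closed;*
2. *groups with RZ in which HL fails for a left system over a single cyclic subgroup.*

**Corollary.** *No implication in (1) can be reversed, even for finitely generated groups.*

**Theorem B.** *If A ∈ SL₂(ℤ) has trace greater than 2, then ℤ² ⋊_A ℤ has RZ₃ but not RZ₄.*

We do not obtain finitely presented examples at the higher levels.

**Method.** We adapt Mineh's argument for central extensions [M], which has two steps. If a product contains a large normal subgroup of the kernel, one passes to the quotient. Otherwise one finds a *bottleneck*: a factor that stays bounded in a sequence of approximate factorisations, and so can be frozen.

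We apply this to extensions of the lamplighter group, where bottlenecks need not exist. We view a factorisation as a polygon whose corners fall into clusters, and freeze the relative positions within each cluster. Only the interaction between distant clusters remains. A generic extension lets us adjust this interaction freely, except in one prescribed configuration, which needs n+1 corners. The groups are variants of P. Hall's centre-by-metabelian groups [H].

## 2. Polygons and clusters

We use the following standard fact.

**Lemma 2.1.** *If Hᵢ′ has finite index in Hᵢ, then H₁⋯Hₙ is a finite union of translates of products of conjugates of H₁′,…,Hₙ′, in this order. Property RZₙ passes to subgroups and to overgroups of finite index.*

*Proof.* Decompose each Hᵢ into cosets and move the representatives to the left. For overgroups, apply this to the intersections of the Hᵢ with the normal core of the given subgroup. For subgroups, use continuity of the inclusion. ∎

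### Polygons

Let G = A ⋊ ⟨t⟩ be finitely generated. The *height* of atʰ, with a ∈ A, is h. Fix d, l ≥ 1, elements s₁,…,s_l of height d, and a subgroup U ≤ A. Put

$$T=t^d,\qquad \Pi=U\langle s_1\rangle\cdots\langle s_l\rangle .$$

Every element of the closure of Π has height divisible by d. Fix g of height dk. For $y\in\mathbb Z^{l-1}\times\{0\}$ define

$$w(y)=s_1^{k_1}\cdots s_l^{k_l}g^{-1}\in A,$$

where k₁+⋯+kᵢ = yᵢ for i < l, and k₁+⋯+k_l = k. Then g ∈ Π if and only if w(y) ∈ U for some y.

**Lemma 2.2.**

(a) *If g is in the closure of Π, there are $\hat y\in\hat{\mathbb Z}^{l-1}\times\{0\}$ and μⱼ ∈ U such that $\mu_jw(y^{(j)})\to1$ for every sequence $y^{(j)}\to\hat y$ in $\mathbb Z^{l-1}\times\{0\}$.*

(b) *Suppose A embeds t-equivariantly in a group Ã, and sᵢ = uᵢTuᵢ⁻¹ with uᵢ ∈ Ã. Then there are v₁,…,v_l ∈ Ã, independent of y, with*

$$w(y)=u_1\Big(\prod_{i=1}^lT^{y_i}v_iT^{-y_i}\Big)u_1^{-1}.$$

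*Proof.* (a) Take a sequence in Π converging to g. The sums of its exponents converge to k in $\hat{\mathbb Z}$, so we may change the last exponent to make every sum equal to k. Pass to a subsequence on which the exponents converge. In any finite quotient, w is periodic in each variable, so any other sequence with the same limit works too.

(b) Take $v_i=u_i^{-1}u_{i+1}$ for i < l, and $v_l=T^ku_l^{-1}g^{-1}u_1$. ∎

Given ŷ, partition {1,…,l} into *clusters* X₁, X₂, … according to the class of ŷᵢ modulo ℤ, with l ∈ X₁. Write

$$\hat y_i=\hat x_\alpha+o_i\quad(i\in X_\alpha),\qquad o_i\in\mathbb Z,\quad \hat x_1=0.$$

An integer tuple y is *frozen* if $y_i=x_\alpha+o_i$ for $i\in X_\alpha$, where the $x_\alpha$ are integers and x₁ = 0. We will use that $\hat{\mathbb Z}/\mathbb Z$ is torsion-free.

### The lamplighter group

Put R = 𝔽ₚ[t^{±1}] and K = 𝔽ₚ(t). Given d, put

$$S=\mathbb F_p[T^{\pm1}],\qquad V=(1-T)^{-1}R\subset K.$$

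Both R and V are free S-modules of rank d.

A finitely generated S-module M is the direct sum of a free module and a finite one. It therefore embeds in $\hat M=\varprojlim M/(T^{j!}-1)M$, on which Tʸ acts for $y\in\hat{\mathbb Z}$. The nonzero ideals form a neighbourhood basis of 0 in R, so R̂ does not depend on d.

Reducing modulo $t^{j!}-1$ for large j shows that the elements tʸ, $y\in\hat{\mathbb Z}$, are linearly independent over 𝔽ₚ. Consequently:

> **(I)** Powers of t whose exponents are pairwise incongruent modulo ℤ are linearly independent over R.

**Lemma 2.3.** *Let M be a finitely generated S-module. Suppose $\sum_\alpha T^{\hat x_\alpha}m_\alpha=0$ in M̂, where $m_\alpha\in M$ and the $\hat x_\alpha$ are pairwise incongruent modulo ℤ. Then every $m_\alpha$ is S-torsion, and $\sum T^{x_\alpha}m_\alpha=0$ for all integers $x_\alpha$ sufficiently close to $\hat x_\alpha$.*

*Proof.* By (I) for the ring S, every homomorphism M → S kills each $m_\alpha$. So these elements lie in the finite torsion submodule, on which T has finite order. ∎

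The next proposition strengthens subgroup separability of lamplighter groups [GK].

**Proposition 2.4.** *The lamplighter group L = R ⋊ ⟨t⟩ has RZ.*

*Proof.* A finitely generated subgroup of R is finite. Any other subgroup H of L has, for all sufficiently divisible d, a finite-index subgroup (H∩R)⟨s⟩ with s of height d. Here H∩R is an S-submodule, so it is normalised by all elements of height d.

By Lemma 2.1 and residual finiteness, it suffices to treat Π = U⟨s₁⟩⋯⟨s_l⟩ with U an S-submodule and l ≥ 1. Lemma 2.2(b), with Ã = V, gives $w(y)=\sum T^{y_i}f_i$ for fixed fᵢ ∈ V. If g is in the closure of Π, then $\sum T^{\hat y_i}f_i=0$ in the completion of V/U. Grouping terms by clusters, Lemma 2.3 gives a frozen y with w(y) ∈ U. ∎

The *weight* of an element of R is its number of nonzero coefficients. We need one observation about it.

> **(W)** Given m ≥ 0 and finitely many pairs fᵢ ∈ R, uᵢ ∈ R∖{0}, there is λ ∈ S∖{0} such that every fᵢ + λuᵢ has weight greater than m.

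Indeed, take $\lambda=T^q+T^{2q}+\dots+T^{(m+1)q}$ with q large.

## 3. The groups

Let 𝒜 be the set of continuous maps $\beta:\hat{\mathbb Z}\to\hat R$ satisfying

$$\beta(\mathbb Z)\subseteq R,\qquad \beta(-h)=-t^{-h}\beta(h),\qquad\beta(5)=1.$$

We call the middle condition *antisymmetry*. The rule ω(tⁱ,tʲ) = tⁱβ(j−i) defines an alternating 𝔽ₚ-bilinear map R×R → R with ω(tf,tf′) = tω(f,f′). Let $N_\beta=R\times R$ with multiplication

$$(f,z)(f',z')=(f+f',\,z+z'+\omega(f,f')),$$

and let $G_\beta=N_\beta\rtimes\langle t\rangle$, where t multiplies both coordinates by t. The underlying set of $G_\beta$ is independent of β.

The commutator of (f,z) and (f′,z′) is (0, 2ω(f,f′)), and $N_\beta$ has class two and exponent p. Since β(5) = 1, the group $G_\beta$ is generated by t and a = (1,0). We identify W = 0×R with R. It is central in $N_\beta$, its ideals are normal in $G_\beta$, and $G_\beta/W=L$.

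**Lemma 3.1.** *For every nonzero ideal I ≤ W, the group $G_\beta/I$ has RZ. The group $G_\beta$ is residually finite, and it induces the ideal topology on W.*

*Proof.* Choose a period q of β modulo I such that $J=(t^q-1)R\subseteq I$. Then ω(R,J) ⊆ I, so $G_\beta$ has a finite quotient (R/J × R/I) ⋊ ℤ/q. The kernel meets W in I. Hence a finite-index subgroup of $G_\beta/I$ embeds in L, and Proposition 2.4 applies. Residual finiteness follows because the nonzero ideals intersect trivially. Finally, every normal subgroup of finite index meets W in a nonzero ideal. ∎

### The parameter space

Fix n ∈ {3,4,…} ∪ {∞}, and write RZ_∞ for RZ. Put m = n−3 if n is finite, and m = 0 otherwise. Let $C=1+5\hat{\mathbb Z}$. Choose ξ ∈ C and $\eta_1,\dots,\eta_m\in\hat{\mathbb Z}$ so that 0, ξ, η₁,…,η_m are pairwise incongruent modulo ℤ. Set

$$\theta=t^{\eta_1}+\dots+t^{\eta_m},\qquad E=\{t^{y_1}+\dots+t^{y_m}:y_i\in\hat{\mathbb Z}\}.$$

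For m = 0 this means θ = 0 and E = {0}. The set E is compact. By linear independence, elements of E∩R have weight at most m.

Let ℬₙ ⊆ 𝒜 be defined by the following conditions.

- **For n < ∞:** β(ξ) = θ, and β(h) ∉ E for all h ∈ C∖{ξ}.
- **For n = ∞:** β(ξ) = β(ξ+1) = 0, and (β(h), β(h+1)) ≠ (0,0) for all h ∈ C∩ℤ.

Topologise 𝒜 by the basic neighbourhoods

$$\mathcal N(\beta;B,I)=\{\beta':\ \beta'=\beta\text{ on }\mathbb Z\cap[-B,B],\ \ \beta'\equiv\beta \bmod I\text{ on }\mathbb Z\},$$

where B ≥ 5 and I is a nonzero ideal. Then 𝒜 is a closed subspace of $C(\hat{\mathbb Z},\hat R)\times R^{\mathbb Z}$, with the uniform topology on the first factor and R discrete in the second. So it is completely metrisable.

Choose clopen sets C = C₁ ⊃ C₂ ⊃ ⋯ with intersection {ξ}. Each condition β(C∖Cⱼ) ∩ E = ∅ is open, by compactness. The other conditions defining ℬₙ are closed. Hence ℬₙ is a $G_\delta$ subset of 𝒜, and is also completely metrisable.

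To see that it is nonempty, use (W) to choose θⱼ ∈ R of weight greater than m with θⱼ → θ. Put β = θⱼ on Cⱼ∖Cⱼ₊₁, β(ξ) = θ, and β = 1 on $5+25\hat{\mathbb Z}$. Extend by antisymmetry, and by zero elsewhere.

From now on, neighbourhoods are taken in ℬₙ.

**Lemma 3.2 (changing values).** *Let β ∈ ℬₙ, let F be a finite set of integers greater than B, and let $b_r\in\beta(r)+I$ for r ∈ F. In either of the following cases there is β′ ∈ 𝒩(β;B,I) with $\beta'(r)=b_r$ for all r ∈ F.*

(a) *Every $b_r$ has weight greater than m. Here we may also require β′ = β on any given finite set of positive integers disjoint from F.*

(b) *F = {r} with r > B+1, and, if n < ∞, neither of the following holds:*

$$r\in C\text{ and }b_r\in E;\qquad\qquad -r\in C\text{ and }-t^{-r}b_r\in E. \tag{2}$$

*Proof.* For r ∈ F choose $r^*\in\{r,-r\}$ congruent to 0, 1 or 2 modulo 5. Let $b_r^*$ be the value at $r^*$ dictated by $b_r$ and antisymmetry. It has the same weight as $b_r$.

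Choose a multiple q of 5 so divisible that the cosets $\pm r+q\hat{\mathbb Z}$ are pairwise disjoint, β is constant modulo I on each, and they avoid ξ, ξ+1 and the finitely many integers whose values are to be kept. Redefine β to be the constant $b_r^*$ on $r^*+q\hat{\mathbb Z}$, and redefine it by antisymmetry on the negative of this coset.

The resulting map lies in 𝒜 and is congruent to β modulo I. Its only new values on C ∪ (C+1) are among the constants $b_r^*$. This proves (a). It also proves (b) when n < ∞ or 5 divides r.

In the remaining case let $r'=r^*+1$ if $r^*\equiv1$, and $r'=r^*-1$ if $r^*\equiv2 \pmod 5$. Then |r′| > B. Perform the construction simultaneously at $r^*$ and r′, with the same q, prescribing at r′ a nonzero element of β(r′)+I. Every affected pair (h,h+1) with h ∈ C∩ℤ has a member in $r'+q\hat{\mathbb Z}$, where the new value is nonzero. ∎

## 4. The failures of separability

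**Proposition 4.1.** *Let β ∈ ℬₙ. If n < ∞, some product of n+1 cyclic subgroups of $G_\beta$ is not closed. If n = ∞, HL fails for a left system over H = ⟨t⁵⟩.*

*Proof.* Put $a_h=t^hat^{-h}=(t^h,0)$, so that

$$a_h\,a\,a_h^{-1}a^{-1}=(0,-2\beta(h)). \tag{3}$$

If h₁ ≡ h₃ ≢ 0 and h₂ ≡ 0 modulo 5, then comparing first coordinates gives

$$a_{h_1}a_{h_2}a_{h_3}^{-1}a^{-1}\in W\iff h_1=h_3\text{ and }h_2=0. \tag{4}$$

Suppose n < ∞. With κ = (0,2) and H = ⟨t⁵⟩, consider

$$Y=(\langle t\rangle\kappa)^m\cdot\langle t\rangle a\cdot t^{-1}Ha\cdot tHa^{-1}\cdot t^{-1}Ha^{-1}.$$

This is a translate of a product of m+4 = n+1 cyclic subgroups. By (3) and (4),

$$Y\cap W=\{2(t^{k_1}+\dots+t^{k_m}-\beta(h)):\ k_i\in\mathbb Z,\ h\in C\cap\mathbb Z\}.$$

None of these elements is zero, by the definition of ℬₙ. They tend to zero as h → ξ and kᵢ → ηᵢ. By Lemma 3.1, Y is not closed.

Suppose n = ∞. Consider the left system consisting of xH = tH and, for i = 1, 2,

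$$x_{i1}H=x\,t^{i-1}at^{-i}H,\qquad x_{i2}H=x_{i1}at^{i}H,$$
$$x_{i3}H=x_{i2}a^{-1}t^{-i}H,\qquad x_{i3}H=aH.$$

In a solution, x = tʰ with h ∈ C∩ℤ. For each i, the first three equations give $x_{i3}H=a_{h_1}a_{h_2}a_{h_3}^{-1}H$, where h₁ = h+i−1, h₂ ≡ 0 and h₃ ≡ i modulo 5. By (3) and (4), the fourth equation forces β(h+i−1) = 0. Thus β(h) = β(h+1) = 0, which is impossible.

Now let D be a normal subgroup of finite index. For an integer h sufficiently close to ξ, both β(h) and β(h+1) lie in D∩W. Taking h₂ = 0 and h₃ = h₁ solves the system over DH. ∎

## 5. A generic group has RZₙ

### Large subgroups

**Lemma 5.1.** *For a comeagre set of β ∈ ℬₙ, every subgroup $H\le G_\beta$ with $H\not\le N_\beta$ and $H\cap N_\beta\not\le W$ contains a nonzero ideal of W.*

*Proof.* Such an H contains an element of some height d > 0 and an element (f,z) with f ≠ 0. Taking conjugates and commutators, we see that H contains the S-module

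$$M_\beta=\sum_{j\in\mathbb Z}S\,\omega(f,T^jf)\le W.$$

If $M_\beta$ has rank d, then $R/M_\beta$ is finite, so $M_\beta\supseteq(T^q-1)R$ for some q ≥ 1. There are countably many pairs (d,f). It therefore suffices to show, for each pair, that having rank d is an open dense condition on β.

Each ω(f,Tʲf) is locally constant in β, which gives openness. In a given nonempty open set, choose β for which $M_\beta$ has maximal rank, and suppose this rank is less than d. Choose 𝒩(β;B,I) inside the open set, so small that $M_\beta\subseteq M_{\beta'}$ for all its members β′.

For large j, the element ω(f,Tʲf) is an R-linear combination of values of β at integers greater than B. The largest such integer r occurs with a coefficient ε that is a unit of R, since it arises only from the lowest monomial of f and the highest monomial of Tʲf. As I has S-rank d, there is u ∈ I with εu outside the 𝔽ₚ(T)-span of $M_\beta$.

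By (W) and Lemma 3.2(a), we can replace β(r) by β(r)+λu, for some λ ∈ S∖{0}, while keeping the other values in this combination. Then $M_{\beta'}$ contains both $M_\beta$ and λεu. This contradicts maximality. ∎

### The remaining products

Fix an integer l with 1 ≤ l ≤ n, an integer d ≥ 1, and an S-submodule U ≤ W. In the common underlying set of the groups $G_\beta$, fix s₁,…,s_l of height d and g of height divisible by d. Let $\Pi_\beta=U\langle s_1\rangle\cdots\langle s_l\rangle$, computed in $G_\beta$, and put

$$\Sigma=\{\beta\in\mathcal B_n: g\in\Pi_\beta\}.$$

This set is open, because a factorisation of g uses only finitely many values of β.

**Proposition 5.2.** *If g lies in the closure of $\Pi_\beta$ in $G_\beta$, then β lies in the closure of Σ.*

*Proof.* **Step 1: a formula independent of β.** Let $\Lambda=\bigwedge^2_{\mathbb F_p}V$, with t acting diagonally, and let v = (1−T)⁻¹. Then Λ is a free R-module with basis $\varepsilon_r=v\wedge t^rv$, r ≥ 1. Its submodule $\Lambda_0=\bigwedge^2_{\mathbb F_p}R$ is free with basis $e_r=1\wedge t^r$, r ≥ 1. Substituting 1 = v−Tv gives

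$$e_r=-\varepsilon_{r+d}+(1+T)\varepsilon_r-T\varepsilon_{r-d}, \tag{5}$$

where $\varepsilon_0=0$ and $\varepsilon_{-i}=-t^{-i}\varepsilon_i$.

Let Z be the K-vector space $(K\otimes_R\Lambda)\oplus K$. Make Ñ = V×Z a group by

$$(f,z)(f',z')=(f+f',\,z+z'+f\wedge f'),$$

with t acting on both coordinates. It contains the t-invariant subgroup N₀ = R×(Λ₀⊕R). For every β′ ∈ ℬₙ, the R-linear map

$$\Lambda_0\oplus R\to R,\qquad \sum c_re_r+\zeta\mapsto\sum c_r\beta'(r)+\zeta \tag{6}$$

induces a surjection $N_0\rtimes\langle t\rangle\to G_{\beta'}$.

Lift the sᵢ and g to N₀ ⋊ ⟨t⟩, with zero Λ₀-component, and form w(y) using these lifts. Every element of height d is conjugate to T by an element of Ñ, because

$$(f,z)\,T\,(f,z)^{-1}=\big((1-T)f,\ (1-T)z-f\wedge Tf\big)\,T.$$

So Lemma 2.2(b) applies, say with vᵢ = (fᵢ,zᵢ). The first coordinate of w(y) is $\sum T^{y_i}f_i$. When it vanishes, w(y) is central in Ñ, and

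$$w(y)=\sum_iT^{y_i}z_i+\sum_{i<i'}T^{y_i}f_i\wedge T^{y_{i'}}f_{i'}\ \in\ \Lambda_0\oplus R. \tag{7}$$

**Step 2: freezing the clusters.** Apply Lemma 2.2(a) in $G_\beta$ to obtain ŷ and μⱼ ∈ U. Projecting to L gives $\sum T^{\hat y_i}f_i=0$ in V̂. Since V is S-torsion-free, Lemma 2.3 yields

$$\sum_{i\in X_\alpha}T^{o_i}f_i=0\quad\text{for every cluster }X_\alpha. \tag{8}$$

Thus (7) holds for every frozen tuple. Choose frozen tuples $y^{(j)}\to\hat y$ with $x^{(j)}_{\alpha+1}\ge2x^{(j)}_\alpha+j$. Write $h_\alpha=dx_\alpha^{(j)}$, suppressing j, and $\hat h_\alpha=d\hat x_\alpha$.

The limits $\hat h_\alpha$ are pairwise incongruent modulo ℤ. The integers $h_\gamma-h_\alpha$ for α < γ tend to infinity, as do the distances between any two of them. Their relative order is independent of j.

Separate the terms of (7) that involve one cluster from those that involve two. For large j this gives

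$$w(y^{(j)})=\sum_\sigma t^{h_\sigma}n_\sigma+\Phi_j,\qquad 
\Phi_j=\sum_{\alpha<\gamma}\sum_{\nu\in\mathbb Z} t^{h_\alpha}P_{\alpha\gamma\nu}\,\varepsilon_{h_\gamma-h_\alpha+\nu}. \tag{9}$$

Here $n_\sigma\in Z$ and $P_{\alpha\gamma\nu}\in R$ are independent of j, and only finitely many are nonzero. By (8), a singleton cluster {i} has fᵢ = 0. Therefore

$$P_{\alpha\gamma\nu}\ne0\ \Longrightarrow\ |X_\alpha|\ge2\text{ and }|X_\gamma|\ge2. \tag{10}$$

We can also write $w(y^{(j)})=\sum_rc_{j,r}e_r+\zeta_j$, with $c_{j,r},\zeta_j\in R$. Its image in $G_{\beta'}$ is

$$w_j(\beta')=\sum_rc_{j,r}\beta'(r)+\zeta_j\in W.$$

If wⱼ(β′) ∈ U for some j, then β′ ∈ Σ. By Lemmas 2.2(a) and 3.1,

$$w_j(\beta)+\mu_j\to0\quad\text{in }R. \tag{11}$$

Finally, extend the map (6) for β to a K-linear map φ: Z → K. Choose Q ∈ S∖{0} with $Q\varphi(n_\sigma)\in R$ for all σ.

**Step 3: no interaction between clusters.** Suppose all $P_{\alpha\gamma\nu}$ vanish. Then

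$$Qw_j(\beta)=\sum_\sigma T^{x^{(j)}_\sigma}Q\varphi(n_\sigma).$$

By (11), this tends to zero in R/QU. By Lemma 2.3, it equals zero there for large j. Hence wⱼ(β) ∈ U, and β ∈ Σ.

**Step 4: correcting the most distant interaction.** Otherwise, fix the nonzero coefficient $P=P_{\alpha\gamma\nu}$ whose index $h_\gamma-h_\alpha+\nu$ is largest for large j. By (5) and (9), for large j the largest r with $c_{j,r}\ne0$ is

$$r_j=h_\gamma-h_\alpha+\nu-d,\qquad\text{and}\qquad c_{j,r_j}=-t^{h_\alpha}P.$$

Put

$$\delta_j=\frac{w_j(\beta)+\mu_j}{t^{h_\alpha}P},\qquad b_j=\beta(r_j)+\delta_j.$$

For every nonzero ideal J, the numerator eventually lies in PJ. So δⱼ ∈ R for large j, and δⱼ → 0. Replacing the single value β(rⱼ) by bⱼ changes wⱼ(β) to −μⱼ ∈ U. It remains to make such a correction within ℬₙ.

Fix a neighbourhood 𝒩(β;B,I); we show that it meets Σ. Enlarge B so that the $n_\sigma$ involve no $\varepsilon_r$ with r > B. Discard finitely many j so that δⱼ ∈ I and rⱼ > B+1. There are three cases.

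*Case (i): U ≠ 0.* Fix j. Since U is infinite and PI has finite index in R, there is u ∈ I∖{0} with $t^{h_\alpha}Pu\in U$. By (W) and Lemma 3.2(a), we can prescribe β′(rⱼ) = bⱼ+λu for some λ ∈ S, keeping the other values that occur in wⱼ. Then wⱼ(β′) ∈ U.

*Case (ii): $c_{j,r}\neq0$ for some j and some r with B < r < rⱼ.* Take u ∈ I∖{0}. By (W) and Lemma 3.2(a), for some λ ∈ S we can prescribe

$$\beta'(r_j)=b_j+\lambda u\,c_{j,r},\qquad\beta'(r)=\beta(r)-\lambda u\,c_{j,r_j},$$

again keeping the other values that occur in wⱼ. The two terms containing λ cancel, so wⱼ(β′) = −μⱼ ∈ U.

*Case (iii): U = 0, and $c_{j,r}=0$ whenever B < r < rⱼ.* If Lemma 3.2(b) permits the prescription β′(rⱼ) = bⱼ for some j, we are done. Suppose it never does. Then n is finite, and along a subsequence the same alternative in (2) holds for (rⱼ,bⱼ). We derive a contradiction.

**Step 5: the obstruction needs n+1 corners.** Let $\rho=\hat h_\gamma-\hat h_\alpha+\nu-d$, so that rⱼ → ρ and bⱼ → β(ρ). The sets C and E are closed, and ξ is the only point of C that β maps into E. The two alternatives in (2) therefore give, respectively,

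$$\rho=\xi,\ \ \beta(\rho)=\theta,\qquad\text{or}\qquad\rho=-\xi,\ \ \beta(\rho)=-t^\rho\theta. \tag{12}$$

Compare the components along the $\varepsilon_r$ with r > B+d in our two expressions for $w(y^{(j)})$. By (5) and the assumption of case (iii), we obtain $\Phi_j=-t^{h_\alpha}Pe_{r_j}$ for large j. Apply Qφ to (9) and pass to the limit, using (11) with μⱼ = 0. This gives

$$QP\,t^{\hat h_\alpha}\beta(\rho)=\sum_\sigma t^{\hat h_\sigma}Q\varphi(n_\sigma)\quad\text{in }\hat R. \tag{13}$$

Put $\hat h=\hat h_\alpha$ in the first alternative of (12), and $\hat h=\hat h_\gamma$ in the second. In both cases,

$$\{\hat h_\alpha,\hat h_\gamma\}=\{\hat h,\hat h+\xi\}\pmod{\mathbb Z},$$

and the left side of (13) equals $P'\sum_{i=1}^mt^{\hat h+\eta_i}$ for some P′ ∈ R∖{0}.

By (I), each ĥ+ηᵢ is congruent modulo ℤ to some $\hat h_\sigma$. Since 0, ξ, η₁,…,η_m are pairwise incongruent, this produces m distinct clusters other than $X_\alpha$ and $X_\gamma$. Together with (10), we get

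$$l\ge m+4=n+1,$$

contrary to l ≤ n. ∎

### Proof of Theorem A

There are countably many choices of (l, d, U, s₁,…,s_l, g), since S-submodules of R are finitely generated. For each choice Σ is open, so $\overline\Sigma\setminus\Sigma$ is nowhere dense. By Proposition 5.2 and Lemma 5.1, for a comeagre set of β ∈ ℬₙ all the sets $\Pi_\beta$ are closed and the conclusion of Lemma 5.1 holds. Fix such a β.

Consider a finite product of at most n finitely generated subgroups Hᵢ of $G_\beta$. If some Hᵢ contains a nonzero ideal I of W, then the product is the full preimage of its image in $G_\beta/I$. It is closed by Lemma 3.1.

Otherwise each Hᵢ either lies in $N_\beta$, and so is finite, or has an element of nonzero height and satisfies $H_i\cap N_\beta\le W$. By Lemma 2.1 we may delete the finite factors and assume the others have the form Uᵢ⟨sᵢ⟩. Here the sᵢ have a common height d, and the Uᵢ ≤ W are S-submodules. If no factors remain, residual finiteness applies. Otherwise, since every element of height d normalises every Uᵢ, the product is a set $\Pi_\beta$ with $U=\sum U_i$. So it is closed.

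Thus $G_\beta$ has RZₙ, and Proposition 4.1 gives the required failure of RZₙ₊₁ or HL.

By (W) and Lemma 3.2(a), ℬₙ has no isolated points. As it is nonempty and completely metrisable, our comeagre set has cardinality continuum. The marked group $(G_\beta;a,t)$ determines β, by (3) and β(5) = 1. A countable group has only countably many generating pairs, so there are continuum many isomorphism types. ∎

## 6. Proof of Theorem B

Let λ > 1 be the larger eigenvalue of A, and put O = ℤ[λ] and $\hat O=O\otimes\hat{\mathbb Z}$. A prime denotes Galois conjugation, so λ′ = λ⁻¹. The group G = O ⋊ ⟨t⟩, with t acting by λ, embeds with finite index in ℤ² ⋊_A ℤ. By Lemma 2.1 it suffices to treat G.

We need an analogue of (I). Related local–global statements for power sums appear in [BBL].

**Lemma 6.1.** *Suppose $\sum\lambda^{\hat x_\alpha}m_\alpha=0$ in Ô, where $m_\alpha\in O$ and the $\hat x_\alpha$ are pairwise incongruent modulo ℤ. Then every $m_\alpha$ is zero.*

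*Proof.* It suffices to show m₁ = 0, and we may assume $\hat x_1=0$. For integers $k_\alpha\in[D,q-D]$, both real embeddings of

$$\frac{\sum\lambda^{k_\alpha}m_\alpha}{\lambda^q-1}$$

are bounded by a constant times $\lambda^{-D}$, uniformly in q. Fix D so large that both have absolute value less than 1. Such a quotient then vanishes whenever it lies in O, because its norm is an integer.

For sufficiently divisible q, the residue $\kappa_\alpha$ of $\hat x_\alpha$ modulo q lies in [2D, q−2D] for every α ≠ 1. Put $\sigma=\sum_{\alpha\ne1}\lambda^{\kappa_\alpha}m_\alpha$. Both $\lambda^D(m_1+\sigma)$ and $\lambda^{-D}(\lambda^qm_1+\sigma)$ are divisible by $\lambda^q-1$ in O, and both are numerators of the above form. So both vanish, and m₁ = 0. ∎

**G has RZ₃.** Consider H₁H₂H₃. If some Hᵢ contains qO for some q ≥ 1, pass to the virtually cyclic group G/qO. Otherwise each Hᵢ is cyclic, and either lies in O or meets O trivially.

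In G and in all its quotients, g ∈ H₁H₂H₃ is equivalent to g ∈ (gH₃g⁻¹)H₁H₂. We may therefore rotate the factors until those inside O come first. By Lemma 2.1, it suffices to treat Π = U⟨s₁⟩⋯⟨s_l⟩ as in §2, where l ≤ 3, the subgroup U ≤ O is cyclic if l = 2, and U = 0 if l = 3. Subgroups of O are closed in G, so assume l ≥ 1.

Let g be in the closure of Π. Lemma 2.2, with Ã = ℚ(λ), gives a limit ŷ and a formula $w(y)=\sum\lambda^{dy_i}f_i$. We clear the denominators of the fᵢ when applying Lemma 6.1.

- If ŷ is integral, then w(ŷ) ∈ U because U is closed.
- If U = 0, Lemma 6.1 shows that w vanishes on frozen tuples.
- Otherwise l = 2, U is cyclic and ŷ₁ ∉ ℤ. Choose c ∈ O∖{0} with Tr(cU) = 0. Taking traces and limits gives
$$cf_1\lambda^{d\hat y_1}+c'f_1'\lambda^{-d\hat y_1}+\operatorname{Tr}(cf_2)=0.$$
The exponents dŷ₁, −dŷ₁ and 0 are pairwise incongruent modulo ℤ, so f₁ = 0. Thus w is constant, and its value lies in U.

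In every case g ∈ Π.

**G does not have RZ₄.** Let M be the subgroup ℤ ≤ O. The set Y = M·t²⟨t⁵⟩·M·⟨t⟩ is a translate of a product of four cyclic subgroups, and

$$Y\cap O=\bigcup_{h\equiv2\ (\mathrm{mod}\ 5)}(\mathbb Z+\mathbb Z\lambda^h)=\bigcup_{h\equiv2\ (\mathrm{mod}\ 5)}\mathbb Z[\lambda^h].$$

For |h| ≥ 2, the subring ℤ[λʰ] has index |λʰ−λ⁻ʰ|/(λ−λ⁻¹) > 1 in O. Hence λ ∉ Y.

Consider a finite quotient of G in which t has order q. Its kernel meets O in an ideal containing $\lambda^q-1$. Choose h ≡ 2 (mod 5) coprime to q. Modulo this ideal, λ is a power of λʰ, so the image of λ lies in the image of Y. Thus Y is not closed. ∎
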